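\documentclass[11pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\setenumerate[1]{label=\textup{(\alph*)}}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\A{\mathbb A}
\newcommand\F{\mathbb F}
\newcommand\Fq{\mathbb F_q}
\newcommand\cN{\mathcal N}
\newcommand\cE{\mathcal E}
\newcommand\Nhat{\widehat{\mathcal N}}
\newcommand\Zhat{\widehat Z}
\newcommand\tl{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\GL}{GL}
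\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rk}
\newcommand\sHom{\underline{\Hom}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}
\title[Theta limits of Quot and Coh zeta functions]{Theta limits of Quot and Coh zeta functions\\ of singular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Quot zeta functions of a reduced curve singularity over $\Fq$ deep inside the critical strip, as the rank tends to infinity. For $q$ larger than an absolute constant, we prove that they converge to a theta function if and only if the singularity is planar of multiplicity at most five. The condition is necessary for every $q$. The index of the theta function is the Serre invariant, and the same function governs the growth, the coefficients and the zeros of the normalized Coh zeta function. The proof rests on a positive expansion over pairs of finite modules, and the threshold comes from Birkhoff's problem on invariant subspaces of nilpotent operators. For $y^2=x^n$, the limits are vacuum (super)characters of $\widehat{\mathfrak{sl}}_2$ and $\widehat{\mathfrak{osp}}(1|2)$.
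\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $R$ be a singular \textbf{curve germ} over $\Fq$, that is, a non-regular complete reduced Noetherian local $\Fq$-algebra of dimension one with residue field $\Fq$. Write $m$ for its multiplicity, $\tl R$ for its normalization, and $\delta=\dim \tl R/R$ for its Serre invariant. The \textbf{rank $d$ Quot zeta function} and the \textbf{Coh zeta function} of $R$ are
\begin{equation}
Z_d(t):=\sum_{L\subseteq R^d}t^{\dim R^d/L},\qquad \Zhat(t):=\sum_M\frac{t^{\dim M}}{\abs{\Aut M}},
\end{equation}
where $L$ runs over submodules of finite colength and $M$ over isomorphism classes of finite $R$-modules. We call $R$ \textbf{planar} if $R\simeq\Fq[[x,y]]/(f)$. In that case $\Zhat$ counts pairs of commuting nilpotent matrices with $f(X,Y)=0$.

Let $\F_{q^{\rho_1}},\F_{q^{\rho_2}},\dots$ be the residue fields of $\tl R$, and put $E_d(t):=\prod_{j=1}^d\prod_i\bigl(1-(q^{-j}t)^{\rho_i}\bigr)$ for $0\le d\le\infty$. Dividing by the zeta functions of $\tl R$ gives the \textbf{normalized} series
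\begin{equation}
\cN_d(t):=E_d(q^dt)\,Z_d(t),\qquad \Nhat(t):=E_\infty(t)\,\Zhat(t).
\end{equation}
Each $\cN_d$ is a polynomial \cite{BR,HJ}. For Gorenstein $R$, Huang and Jiang \cite{HJ} proved the reflection principle
\begin{equation}\label{eq:reflection}
\cN_d(t)=q^{\delta d^2}t^{2\delta d}\,\cN_d(q^{-d}t^{-1}).
\end{equation}
They also found Rogers--Ramanujan type sums in the case $y^2=x^n$, and posed two questions about general planar germs. The first is whether $\Zhat(1)$ is always an infinite product of this type. The second, which they set as the long-term goal of the subject, is what kind of functions the full series are, and how they are connected with theta functions and modular forms \cite[Question~1.8]{HJ}.

The first question has since been settled for plane branches, as the table records.

\begin{center}
\begin{tabular}{l|l|l}
\textbf{Germ} & \textbf{Computed} & \textbf{References}\\ \hline
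$y^2=x^n$ & $\cN_d(t)$ and $\Nhat(t)$ & \cite{HJ,Che}\\
$y^a=x^b$, $\gcd(a,b)=1$ & $\cN_d(q^{-d})$ and $\Nhat(1)$ & \cite{HJO,HLO}\\
any plane branch & $\cN_d(q^{-d})$ and $\Nhat(1)$ & \cite{Obl}
\end{tabular}
\end{center}

In the variable $t=q^{-s}$, the values in the last two rows lie on the edge of the critical strip $0\le\Re s\le d$. The second question concerns the dependence on $t$, about which little is known beyond double points.

This paper takes up the second question. We show that theta functions appear in the interior of the strip, and we determine the singularities for which they do. For $k,l\ge0$, define the Laurent polynomial
\begin{equation}\label{eq:def-theta}
\Theta_{k,l}(z):=q^{-\delta k^2}z^{-2\delta k}\,\cN_{k+l}(q^{-l}z).
\end{equation}
The scaling is suggested by a smooth projective curve of genus $\delta$ with Frobenius eigenvalues $\alpha_1,\dots,\alpha_{2\delta}$. The numerator of its rank $d$ Quot zeta function is $\prod_j\prod_{i=0}^{d-1}(1-\alpha_jq^it)$, and the same rescaling makes it converge to $\prod_j(\alpha_jz/q,\,1/(\alpha_jz);q^{-1})_\infty$, a product of Jacobi theta functions. No such factorization is available for a singularity.

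\subsection{Statements of results}

\begin{theorem}\label{thm:main}
There is an absolute constant $q_0$ such that, for every singular curve germ $R$ over $\Fq$ with $q\ge q_0$, the following are equivalent.
\begin{enumerate}
\item $R$ is planar of multiplicity at most $5$.
\item $\Theta_{k,l}$ converges locally uniformly on $\C^\times$ as $\min(k,l)\to\infty$.
\item $\Nhat$ is entire, and $\Nhat(q^k)=O(q^{\delta k^2})$ as $k\to\infty$.
\end{enumerate}
For arbitrary $q$, conditions \textup{(b)} and \textup{(c)} are equivalent and imply \textup{(a)}.
\end{theorem}

There is no restriction on the characteristic, on $\delta$, or on the number of branches. The limit has an intrinsic description. For finite $R$-modules $M,N$, set
\begin{equation}
\chi(M,N):=\dim\Hom_R(M,N)-\dim\Ext^1_R(M,N)+\dim\Ext^2_R(M,N).
\end{equation}

\begin{theorem}\label{thm:limit}
Suppose that \textup{(b)} holds. Then $\Theta_R:=\lim\Theta_{k,l}$ is a nonzero even theta function of index $\delta$:
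\begin{equation}\label{eq:elliptic}
\Theta_R(qz)=q^{\delta}z^{2\delta}\,\Theta_R(z),\qquad \Theta_R(z^{-1})=\Theta_R(z),\qquad\Theta_R(1)>0.
\end{equation}
For $q^{-1}<\abs z<q$, it is given by the absolutely convergent series
\begin{equation}\label{eq:theta-series}
\Theta_R(z)=E_\infty(z)E_\infty(z^{-1})\sum_{M,N}\frac{q^{\chi(M,N)}\,z^{\dim M-\dim N}}{\abs{\Aut M}\abs{\Aut N}}.
\end{equation}
Moreover, locally uniformly on $\C^\times$,
\begin{equation}\label{eq:coh-limit}
\Theta_R(z)=\lim_{k\to\infty}q^{-\delta k^2}z^{-2\delta k}\,\Nhat(q^kz).
\end{equation}
\end{theorem}

Thus $\Nhat$ is an entire function that behaves at infinity like a theta function.

\begin{corollary}\label{cor:zeros}
Suppose that \textup{(b)} holds, and write $\Nhat(t)=\sum c_nt^n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a nonzero even function $\gamma$ on $\Z/2\delta\Z$ with $c_n=(\gamma(n)+o(1))\,q^{-n^2/(4\delta)}$.
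\item There are $\omega_1,\dots,\omega_{2\delta}\in\C^\times$ such that the zeros of $\Nhat$, counted with multiplicity and with finitely many exceptions, form $2\delta$ sequences $q^k\omega_i(1+o(1))$, $k\to\infty$.
\end{enumerate}
\end{corollary}

From multiplicity six on, the failure is quantitative.

\begin{theorem}\label{thm:divergence}
Let $R$ be planar, let $q$ be arbitrary, and put $h=\min(k,l)$. There is $c=c(R)>0$ such that
\[
\Theta_{k,l}(1)\ge c\,h\quad\text{if }m\ge6,\qquad\qquad \Theta_{k,l}(1)\ge c\,q^{\lfloor h/4\rfloor^2}\quad\text{if }m\ge7.
\]
\end{theorem}

Our estimates for $m\le5$ are uniform in $q$, so they have a counterpart over $\C$. For a complex germ, take all $\rho_i=1$, and define $Z_d$, $\cN_d$ and $\Theta_{k,l}$ using the virtual weight polynomials of the Quot schemes. Here $q$ is a formal variable, the weight polynomial of $\A^1$. Again $\cN_d$ is a polynomial, by \cite[Theorem~1.2]{HJ}.

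\begin{corollary}\label{cor:complex}
For a reduced plane curve singularity over $\C$ of multiplicity at most $5$, the $\Theta_{k,l}$ converge in $\Z[z^{\pm1}][[q^{-1/2}]]$ as $\min(k,l)\to\infty$. The limit satisfies both functional equations in \eqref{eq:elliptic}, coefficientwise in $z$.
\end{corollary}

\subsection{Relation to $q$-series}
For double points, the formulas of \cite{HJ,Che} let us identify the limit.

\begin{theorem}\label{thm:typeA}
Put $w=q^{-1}$. For every $q$, the germs $y^2=x^{2\delta+1}$ and $y(y-x^\delta)=0$ satisfy \textup{(b)}, and their theta functions are, respectively,
\begin{gather}
\frac{1}{(w,z^2,w/z^2;w)_\infty}\sum_{s\in\Z}w^{(\delta+2)s^2-s}z^{(2\delta+4)s}(1-z^2w^{2s}),\label{eq:sl2}\\
\frac{(z,w/z;w)_\infty}{(w,z^2,w/z^2;w)_\infty}\sum_{s\in\Z}(-1)^sw^{((2\delta+3)s^2-s)/2}z^{(2\delta+3)s}(1+zw^{s}).\label{eq:osp}
\end{gather}
\end{theorem}

These are the Weyl--Kac formulas for the level $\delta$ vacuum character of $\widehat{\mathfrak{sl}}_2$ and the level $\delta$ vacuum supercharacter of $\widehat{\mathfrak{osp}}(1|2)$; see \cite{Kac,CKLR}. Up to a power of $w$, both are weakly holomorphic Jacobi forms of weight zero. The passage from Andrews--Gordon sums to \eqref{eq:sl2} is the semi-infinite limit of Feigin and Stoyanovsky \cite{FS}.

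We prove modularity in $q$ only for these germs, and our constant $q_0$ is very large. This leaves the following open.

\begin{question}
Does Theorem~\ref{thm:main} hold for all $q$? For which germs of multiplicity $3$, $4$ or $5$ does $\Theta_R$ come from a Jacobi form?
\end{question}

\subsection{Relation to other works}
The closest results are those of Huang--Jiang--Oblomkov \cite{HJO}, Huang--Lau--Ono \cite{HLO} and Oblomkov \cite{Obl}. The mass that they compute is the part $N=0$ of the sum in \eqref{eq:theta-series} at $z=1$. It is finite for every plane branch, so it does not detect the threshold in Theorem~\ref{thm:main}. Oblomkov also shows that non-planar Gorenstein branches have infinite mass, and we exclude non-planar germs for the same reason. Huang \cite{Hu} asked whether $\Nhat$ is entire; see also \cite[Remark~1.6]{HJO}. We need this for planar germs as an intermediate step, and include a proof (Proposition~\ref{prop:entire}).

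For the cusp, $\Nhat$ is Ramanujan's entire function up to a change of variable, and its theta asymptotics are known \cite{Zha}. Bergweiler and Hayman \cite{BH} proved statements like Corollary~\ref{cor:zeros} for solutions of certain linear $q$-difference equations. In our setting, neither a formula nor a difference equation is available.

The number five enters through the problem, going back to Birkhoff \cite{Bir}, of classifying an operator $y$ with $y^m=0$ together with an invariant subspace. It has finite type exactly when $m\le5$, by Richman--Walker \cite{RW} and Ringel--Schmidmeier \cite{RS}.

\subsection{Outline of methods and plan of the paper}
In Section~\ref{sec:expansion}, we split $R^{k+l}$ as $R^k\oplus R^l$ and apply the reflection principle to the first summand only. This expresses $\Theta_{k,l}$ through a series with nonnegative coefficients. Section~\ref{sec:planar} computes $\chi$ for planar germs, and Section~\ref{sec:theta} reduces Theorems~\ref{thm:main} and~\ref{thm:limit} to the finiteness of a single positive sum.

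Section~\ref{sec:convergence} proves this finiteness for $m\le5$. We degenerate the germ to $y^m=0$, where the sum counts objects of a category of finite type with a nilpotent endomorphism. Such counts are familiar from \cite{FF,Hua}. The resulting dimension bound has a quadratic margin, which absorbs the loss in B\'ezout's inequality. Section~\ref{sec:divergence} constructs the families that force divergence for $m\ge6$, and Section~\ref{sec:typeA} treats double points.

\section*{Notation and terminology}
The dimension of a module is taken over the ground field. Sums over modules run over isomorphism classes.

\smallskip
\begin{tabular}{@{}p{0.15\textwidth}p{0.78\textwidth}}
$(a;w)_n$ & $(a;w)_\infty/(aw^n;w)_\infty$ for $n\in\Z$, where $(a;w)_\infty=\prod_{i\ge0}(1-aw^i)$. Several arguments denote a product.\\
$K$ & The total ring of fractions of $R$. A \textbf{lattice} of rank $d$ is a finitely generated submodule spanning $K^d$.\\
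$[L:L']$ & $\dim L/(L\cap L')-\dim L'/(L\cap L')$.\\
$L^*$, $M^\vee$ & $\Hom_R(L,R)$ for a lattice; the linear dual for a finite module.\\
$g(M)$ & The minimal number of generators of $M$.\\
$V_\lambda$, $\cE_\lambda$ & $\bigoplus_i\Fq[x]/(x^{\lambda_i})$ and its $\Fq[x]$-endomorphism ring, for a partition $\lambda$.\\
$\norm\lambda$ & $\sum_j(\lambda_j')^2=\dim\cE_\lambda$, where $\lambda'$ is the conjugate partition.\\
$a_\lambda(q)$ & $\abs{\cE_\lambda^\times}$. It satisfies $(q/2)^{\norm\lambda}\le a_\lambda(q)\le q^{\norm\lambda}$.
\end{tabular}

\section{A two-sided Cohen--Lenstra expansion}\label{sec:expansion}

The goal of this section is the finite-rank form of \eqref{eq:theta-series}.

\subsection{Framing}
For a finite module $M$, put $p_l(M):=\prod_{i=0}^{g(M)-1}(1-q^{i-l})$. By Nakayama's lemma, this is the probability that $l$ random elements generate $M$. It increases to $1$ with $l$, and
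\begin{equation}\label{eq:p-bounds}
1-p_l(M)\le q^{g(M)-l},\qquad p_l(M)\ge(q^{-1};q^{-1})_\infty\ \text{ if }g(M)\le l.
\end{equation}
Since $\Aut M$ acts freely on surjections $R^l\to M$,
\begin{equation}\label{eq:framing}
\#\{L\subseteq R^l:R^l/L\simeq M\}=\frac{q^{l\dim M}\,p_l(M)}{\abs{\Aut M}}.
\end{equation}
In particular $\cN_d(q^{-d}t)\to\Nhat(t)$ coefficientwise, as in \cite[Theorem~1.1]{HJ}. Cauchy's estimates then give the following.

\begin{lemma}\label{lem:cauchy}
If the polynomials $\cN_d(q^{-d}t)$ are bounded uniformly in $d$ on each of a sequence of circles $\abs t=r_i$ with $r_i\to\infty$, then $\Nhat$ is entire and $\cN_d(q^{-d}t)\to\Nhat(t)$ locally uniformly. Consequently
\begin{equation}\label{eq:l-limit}
\lim_{l\to\infty}\Theta_{k,l}(z)=q^{-\delta k^2}z^{-2\delta k}\,\Nhat(q^kz).
\end{equation}
\end{lemma}

\subsection{Lattices}
For the rest of this section, $R$ is Gorenstein. Then $L^{**}=L$ and $\Ext^i(L,R)=0$ for every lattice $L$ and $i>0$, and $\Ext^1(M,R)\simeq M^\vee$ for every finite module $M$.

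There are finitely many isomorphism classes $[L]$ of lattices of rank $d$, because each has a representative between $\mathfrak c\tl R^d$ and $\tl R^d$, where $\mathfrak c$ is the conductor. Let $Z_d(t;L)$ be the part of $Z_d(t)$ coming from submodules isomorphic to $L$, and put $\cN_d(t;L):=E_d(q^dt)Z_d(t;L)$. The series $Z_d(t;L)$ is dominated by $Z_d(t)$, so it converges for $\abs t<q^{1-d}$. We use the following refinement of \eqref{eq:reflection}.

\begin{theorem}[{\cite[Theorem~7.8]{HJ}}]\label{thm:restricted}
The function $\cN_d(t;L)$ has a meromorphic continuation, and
\[
\cN_d(t;L)=q^{\delta d^2}t^{2\delta d}\,\cN_d(q^{-d}t^{-1};L^*).
\]
\end{theorem}

Let $A\subseteq K^k$ be a lattice and $B$ a lattice of rank $l$. Both $\Hom(B,R^k)$ and $\Hom(B,A)$ are lattices in $\Hom(B,K^k)\simeq(K^k)^l$. Define
\[
\omega(B,A):=\dim\Ext^1(B,A)+[\Hom(B,R^k):\Hom(B,A)]-l\,[R^k:A].
\]

\begin{lemma}\label{lem:omega}
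The integer $\omega(B,A)$ depends only on $[A]$ and $[B]$. If $A\subseteq R^k$ and $B\subseteq R^l$, then
\begin{align}
\omega(B,A)&=\dim\Hom(B,R^k/A)-l\,[R^k:A],\label{eq:omega1}\\
\omega(B,A^*)&=\chi\bigl(R^l/B,\,(R^k/A)^\vee\bigr).\label{eq:omega2}
\end{align}
\end{lemma}
\begin{proof}
The definition does not use an embedding of $B$. Replacing $A$ by $\gamma A$, with $\gamma\in\GL_k(K)$, adds $[A:\gamma A]$ to $[R^k:A]$. It adds $l[A:\gamma A]$ to the middle term, because $[L:\gamma L]$ is the same for all lattices $L$ in $(K^k)^l$. This proves the first claim. Formula \eqref{eq:omega1} follows from the exact sequence
\[
0\to\Hom(B,A)\to\Hom(B,R^k)\to\Hom(B,R^k/A)\to\Ext^1(B,A)\to0.
\]

For \eqref{eq:omega2}, put $M=R^l/B$ and $N=(R^k/A)^\vee$. Dualizing $A\subseteq R^k$ gives an exact sequence $0\to R^k\to A^*\to N\to0$. Since $\Ext^{i}(B,R)=0$ for $i>0$, we get $\Hom(B,A^*)/\Hom(B,R^k)\simeq\Hom(B,N)$ and $\Ext^1(B,A^*)\simeq\Ext^1(B,N)\simeq\Ext^2(M,N)$. Hence
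\[
\omega(B,A^*)=\dim\Ext^2(M,N)-\dim\Hom(B,N)+l\dim N.
\]
This equals $\chi(M,N)$ by the exact sequence $0\to\Hom(M,N)\to N^l\to\Hom(B,N)\to\Ext^1(M,N)\to0$.
\end{proof}

\subsection{Reflecting one summand}

\begin{theorem}\label{thm:expansion}
Let $R$ be Gorenstein. For $q^{-1}<\abs z<q$ we have, with absolute convergence,
\begin{equation}\label{eq:expansion}
\Theta_{k,l}(z)=E_l(z)E_k(z^{-1})\sum_{M,N}p_l(M)\,p_k(N^\vee)\,\frac{q^{\chi(M,N)}\,z^{\dim M-\dim N}}{\abs{\Aut M}\abs{\Aut N}}.
\end{equation}
\end{theorem}
\begin{proof}
To give a submodule $L\subseteq R^k\oplus R^l$ of finite colength is to give $A=L\cap R^k$, the image $B$ of $L$ in $R^l$, and an arbitrary homomorphism $B\to R^k/A$. The colengths add. By \eqref{eq:omega1},
\[
Z_{k+l}(t)=\sum_{[A],[B]}q^{\omega(B,A)}\,Z_k(q^lt;A)\,Z_l(t;B).
\]
Since $E_{k+l}(q^{k+l}t)=E_k(q^{k+l}t)E_l(q^lt)$, the same holds with $\cN$ in place of $Z$. The sum is finite, so this is an identity of meromorphic functions. Put $t=q^{-l}z$, apply Theorem~\ref{thm:restricted} to $\cN_k(z;A)$, and replace $A$ by $A^*$. We obtain
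\begin{equation}\label{eq:finite-sum}
\Theta_{k,l}(z)=\sum_{[A],[B]}q^{\omega(B,A^*)}\,\cN_k(q^{-k}z^{-1};A)\,\cN_l(q^{-l}z;B).
\end{equation}
For $q^{-1}<\abs z<q$, the series $Z_k(q^{-k}z^{-1};A)$ and $Z_l(q^{-l}z;B)$ both converge absolutely. Expand them as sums over submodules, and apply \eqref{eq:omega2} and \eqref{eq:framing}.
\end{proof}

\section{Modules over planar germs}\label{sec:planar}

We now express $\chi$ through the rank of a matrix, and deduce that \eqref{eq:l-limit} holds for all planar germs.

\subsection{A formula for $\chi$}
In this subsection $\F$ is any field, $S=\F[[x,y]]$, and $R=S/(f)$ for a nonzero nonunit $f$, not necessarily reduced. Write $f(x,y)-f(x',y')=\xi\varphi+\eta\psi$, where
\[
\xi=x-x',\qquad\eta=y-y',\qquad\varphi=\frac{f(x,y)-f(x',y)}{x-x'},\qquad\psi=\frac{f(x',y)-f(x',y')}{y-y'}.
\]
For finite-length $R$-modules $M,N$, put $H=\Hom_\F(M,N)$. Let $x,y$ act on $H$ through $N$, and let $x',y'$ act through $M$. Then $\xi\varphi+\eta\psi=0$ on $H$, and we have a complex $H\xrightarrow{\partial^0}H^2\xrightarrow{\partial^1}H^2\xrightarrow{\partial^2}H^2$ with
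\[
\partial^0(h)=(\xi h,\eta h),\qquad\partial^1(a,b)=(\varphi a+\psi b,\ \xi b-\eta a),\qquad\partial^2(u,v)=(\xi u-\psi v,\ \eta u+\varphi v).
\]

\begin{lemma}\label{lem:chi}
We have $\chi(M,N)=\dim H-\rk\partial^2\le\dim\Hom_R(M,N)$.
\end{lemma}
\begin{proof}
The Koszul complex of $(\xi,\eta)$ on $S\otimes_\F M$ is an $S$-free resolution of $M$. Exterior multiplication by $(\varphi,\psi)$ is a null-homotopy for $f$, and its square is zero. The Shamash construction \cite[Theorem~7.2]{Eis} turns these data into an $R$-free resolution of $M$. Applying $\Hom_R(-,N)$ to its first four terms gives the complex above. Hence that complex computes $\Ext^i_R(M,N)$ for $i\le2$, and
\[
\chi(M,N)=\dim H-2\dim H+\dim\ker\partial^2=\dim H-\rk\partial^2.
\]
The inequality holds because $\partial^2(u,0)=\partial^0(u)$.
\end{proof}

\subsection{Moments}
We return to $\F=\Fq$.

\begin{lemma}\label{lem:moments}
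For a finite $S$-module $N$ and $0<r<1$, the sum $\sum_M\abs{\Hom(M,N)}\,r^{\dim M}/\abs{\Aut M}$ over finite $S$-modules converges.
\end{lemma}
\begin{proof}
Put $\mu_I(r)=\sum_M\abs{\Surj(M,I)}\,r^{\dim M}/\abs{\Aut M}$, so that our sum is $\sum_{I\subseteq N}\mu_I(r)$. The Koszul complex has Euler characteristic zero and shows that $\Ext_S^2(I,M')$ is dual to $\Hom(M',I)$. Hence $\abs{\Ext^1_S(I,M')}=\abs{\Hom(I,M')}\abs{\Hom(M',I)}$. Sorting surjections by their kernel $M'$ (Riedtmann's formula \cite{Rie}) gives the identity of power series
\[
\mu_I(r)=r^{\dim I}\sum_{M'}\frac{\abs{\Ext_S^1(I,M')}}{\abs{\Hom(I,M')}}\,\frac{r^{\dim M'}}{\abs{\Aut M'}}=r^{\dim I}\sum_{I'\subseteq I}\mu_{I'}(r).
\]
For $I\ne0$, this says $\mu_I=r^{\dim I}(1-r^{\dim I})^{-1}\sum_{I'\subsetneq I}\mu_{I'}$. By the punctual Feit--Fine formula \cite{FF,BM}, $\mu_0=\prod_{i,j\ge1}(1-q^{-i}r^j)^{-1}$, which converges for $r<1$. Induction on $\dim I$ finishes the proof.
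\end{proof}

\begin{proposition}\label{prop:entire}
If $R$ is a planar curve germ, then $\Nhat$ is entire and \eqref{eq:l-limit} holds.
\end{proposition}
\begin{proof}
Fix $k$ and $q^{-1}<r<1$. Choose a representative $A\subseteq R^k$ of each class, and put $N_A=(R^k/A)^\vee$. Expanding only the last factor of \eqref{eq:finite-sum} gives, for $\abs z=r$,
\[
\Theta_{k,l}(z)=E_l(z)\sum_{[A]}\cN_k(q^{-k}z^{-1};A)\sum_M\frac{p_l(M)\,q^{\chi(M,N_A)}z^{\dim M}}{\abs{\Aut M}}.
\]
By Lemmas~\ref{lem:chi} and~\ref{lem:moments}, this is bounded uniformly in $l$. So Lemma~\ref{lem:cauchy} applies with the circles $\abs t=rq^k$.
\end{proof}

\section{From positivity to theta functions}\label{sec:theta}

In this section $q$ is arbitrary. We reduce the main theorems to the finiteness of
\begin{equation}
\Xi(R):=\sum_{M,N}\frac{q^{\chi(M,N)}}{\abs{\Aut M}\abs{\Aut N}}\in[1,\infty].
\end{equation}
The source of quasi-periodicity is the relation
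\begin{equation}\label{eq:shift}
\Theta_{k,l}(qz)=q^\delta z^{2\delta}\,\Theta_{k+1,l-1}(z),
\end{equation}
which is immediate from \eqref{eq:def-theta}.

\begin{proposition}\label{prop:criterion}
Each of the conditions \textup{(b)} and \textup{(c)} of Theorem~\ref{thm:main} is equivalent to
\begin{enumerate}[start=4]
\item $R$ is planar and $\Xi(R)<\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
(d)$\Rightarrow$(b). By \eqref{eq:expansion} and dominated convergence, $\Theta_{k,l}$ converges uniformly on $\abs z=1$. By \eqref{eq:shift}, it converges uniformly on every circle $\abs z=q^j$, $j\in\Z$. The maximum principle gives uniform convergence on the annuli between them.

(b)$\Rightarrow$(c). There are $C$ and $k_0$ such that $\abs{\Theta_{k,l}}\le C$ on $\abs z=1$ whenever $k,l\ge k_0$. So Lemma~\ref{lem:cauchy} applies with the circles $\abs t=q^k$, and \eqref{eq:l-limit} gives $\abs{\Nhat(q^k)}\le Cq^{\delta k^2}$ for $k\ge k_0$.

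(c)$\Rightarrow$(d). The series $\Zhat=\Nhat/E_\infty$ converges for $\abs t<q$. Suppose that $R$ is not planar, so that it surjects onto $\Fq[x,y_1,y_2]/(x,y_1,y_2)^2$. Take $\lambda=(2^j)$, and let $y_1,y_2$ act on $V_\lambda$ by arbitrary elements of $x\cE_\lambda$. This gives $q^{2j^2}$ module structures, while $a_\lambda(q)\le q^{2j^2}$. Hence the coefficient of $t^{2j}$ in $\Zhat$ is at least $1$ for every $j$, a contradiction.

So $R$ is planar. By Proposition~\ref{prop:entire}, formula \eqref{eq:expansion} and monotone convergence,
\[
\lim_{k\to\infty}q^{-\delta k^2}\Nhat(q^k)=E_\infty(1)^2\,\Xi(R),
\]
and therefore $\Xi(R)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Proposition~\ref{prop:criterion}, $R$ is planar, hence Gorenstein. The first equation in \eqref{eq:elliptic} is the limit of \eqref{eq:shift}. The second is the limit of $\Theta_{k,l}(z)=\Theta_{l,k}(z^{-1})$, which restates \eqref{eq:reflection}. Formula \eqref{eq:theta-series} follows from \eqref{eq:expansion}, by monotone convergence for $z>0$ and then by dominated convergence in general. It shows that $\Theta_R(1)>0$. Finally, \eqref{eq:coh-limit} follows from \eqref{eq:l-limit}.
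\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zeros}]
Write $\Theta_R(z)=\sum_{n\in\Z}\gamma(n)q^{-n^2/(4\delta)}z^n$. By \eqref{eq:elliptic}, $\gamma$ is nonzero, even and $2\delta$-periodic. Comparing coefficients of $z^n$ in \eqref{eq:coh-limit} gives $c_{n+2\delta k}\,q^{(n+2\delta k)^2/(4\delta)}\to\gamma(n)$, which is (i).

Choose $r$ so that $\Theta_R$ has no zero on $\abs z=r$. By \eqref{eq:elliptic} and the argument principle, it has exactly $2\delta$ zeros $\omega_i$ in $r\le\abs z\le qr$. Hurwitz's theorem, applied to \eqref{eq:coh-limit} on this annulus, gives (ii).
\end{proof}

\section{Convergence: multiplicity at most five}\label{sec:convergence}

This section proves the implication (a)$\Rightarrow$(d). The input from representation theory is the following.

\begin{theorem}[{\cite[Section~6]{RS}}]\label{thm:RS}
Over any field $\F$, there are exactly $50$ isomorphism classes of indecomposable pairs $U\subseteq V$ of finite-dimensional $\F[y]/(y^5)$-modules. The list of their dimensions $(\dim U,\dim V)$ does not depend on $\F$.
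\end{theorem}

Summing over these pairs, put
\begin{equation}
\kappa:=\sum(\dim U+\dim V)^2,\qquad q_0:=144^{2\kappa}.
\end{equation}

\subsection{Setup}
Let $R=\Fq[[x,y]]/(f)$ with $m\le5$ and $q\ge q_0$. The leading form of $f$ does not vanish on all of $\mathbb P^1(\Fq)$. After a linear change of variables and Weierstrass preparation, we may therefore assume that $f$ is a monic polynomial of degree $m$ in $y$, with $f(0,y)=y^m$.

Fix partitions $\lambda,\mu$, and put
\[
e:=\norm\lambda+\norm\mu,\qquad e':=\sum_j\lambda'_j\mu'_j\le e/2.
\]
Let $F$ be any polynomial of the same shape as $f$. An operator $Y\in\cE_\lambda$ with $F(x,Y)=0$ is nilpotent, so it makes $V_\lambda$ a module over $S/(F)$. Let $W(F)\subseteq\cE_\lambda\times\cE_\mu\simeq\A^e$ be the algebraic set of pairs $(Y',Y)$ with $F(x,Y')=0$ and $F(x,Y)=0$. Its points are pairs of modules $(M,N)$. By Lemma~\ref{lem:chi}, the subset $W_c(F)$ where $\chi(M,N)\ge c$ is closed. With $\dim\emptyset=-\infty$, define
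\[
D(F):=\max_{c\in\Z}\,\bigl(\dim W_c(F)+c\bigr).
\]
The part of $\Xi(R)$ in which $x$ has Jordan types $\lambda$ on $M$ and $\mu$ on $N$ is
\begin{equation}\label{eq:xi-part}
\Xi_{\lambda\mu}=\frac1{a_\lambda(q)\,a_\mu(q)}\sum_{W(f)(\Fq)}q^{\chi}.
\end{equation}

\subsection{The thickened line}

\begin{lemma}\label{lem:line}
We have $D(y^m)\le e-e/\kappa$.
\end{lemma}
\begin{proof}
We count points over a finite extension $\F_Q$ of $\Fq$. Put $\Lambda=\F_Q[y]/(y^m)$.

\emph{Step 1: the meaning of $\chi$.} For $F=y^m$ we have $\varphi=0$ and $\psi=\sum_iy^i(y')^{m-1-i}$. Here $\ker\eta=\Hom_\Lambda(M,N)$. The subspace $\psi H$ consists of the $\Lambda$-linear maps that lift along $\Lambda\otimes N\to N$, that is, those that factor through a free module. So $\ker\eta/\psi H$ is the stable Hom space $\sHom_\Lambda(M,N)$. Projecting the image of $\partial^2$ to the second coordinate gives $\rk\partial^2=\rk\eta+\dim(\xi\ker\eta+\psi H)$. By Lemma~\ref{lem:chi}, $\chi$ is the dimension of the cokernel of $\xi$ on $\sHom_\Lambda(M,N)$, hence also of its kernel. Thus
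\begin{equation}\label{eq:stable}
Q^{\chi(M,N)}=\#\{\alpha\in\sHom_\Lambda(M,N):x\alpha=\alpha x\}.
\end{equation}

\emph{Step 2: a category of finite type.} Consider triples $T=(M,N,\alpha)$, where $M,N$ are finite $\Lambda$-modules and $\alpha\in\sHom_\Lambda(M,N)$. A morphism is a pair of $\Lambda$-linear maps that is compatible with the stable maps. Idempotents split, so the triples form a Krull--Schmidt category. Put $\dim T=\dim M+\dim N$.

Sending a pair $U\subseteq V$ to $(U,V,\text{inclusion})$ is an additive functor. Given $T$, choose a representative of $\alpha$ and an embedding of $M$ into a free module $I$. The resulting pair $M\subseteq N\oplus I$ is sent to $T\oplus(0,I,0)$. As $m\le5$, every indecomposable triple is therefore a summand of the image of one of the pairs in Theorem~\ref{thm:RS}. So there are finitely many indecomposable triples $T_i$, and their dimensions $d_i$ satisfy
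\begin{equation}\label{eq:kappa}
\sum_id_i^2\le\kappa.
\end{equation}

\emph{Step 3: nilpotent endomorphisms.} By \eqref{eq:stable} and the orbit--stabilizer formula,
\begin{equation}\label{eq:groupoid}
\frac1{a_\lambda(Q)\,a_\mu(Q)}\sum_{W(y^m)(\F_Q)}Q^{\chi}=\sum_T\frac{\#\{X\in\End T\text{ nilpotent, of types }\lambda,\mu\text{ on }M,N\}}{\abs{\Aut T}}.
\end{equation}
Let $\F_{Q^{r_i}}$ be the residue field of the local ring $\End T_i$. For $T=\bigoplus T_i^{n_i}$, the quotient of $\End T$ by its radical is $\prod_i\Mat_{n_i}(\F_{Q^{r_i}})$. Sort the nilpotent $X$ by the Jordan types $\nu^{i}$ of their images in these factors. For fixed $(\nu^i)$, the number of all such $X$, divided by $\abs{\Aut T}$, is
\begin{equation}\label{eq:weight}
\prod_ia_{\nu^i}(Q^{r_i})^{-1}\le(Q/2)^{-\sum_i\norm{\nu^i}}.
\end{equation}

Take a composition series of $M\oplus N$ as an $\End T$-module. The simple module $\F_{Q^{r_i}}^{n_i}$ occurs $d_i/r_i$ times, since a corresponding primitive idempotent has rank $d_i$ on $M\oplus N$. On the associated graded space, the Jordan type of $X$ over $\F_Q$ is thus the union of $d_i$ copies of each $\nu^i$. Passing to the associated graded operator is a degeneration, so it cannot decrease the dimension of the centralizer. If $X$ has types $\lambda,\mu$, then Cauchy--Schwarz and \eqref{eq:kappa} give
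\[
e\le\sum_j(\lambda'_j+\mu'_j)^2\le\sum_j\Bigl(\sum_id_i\,(\nu^i)'_j\Bigr)^2\le\kappa\sum_i\norm{\nu^i}.
\]

The number of tuples $(\nu^i)$ with $\sum_id_i\abs{\nu^i}=\abs\lambda+\abs\mu$ is bounded independently of $Q$. By \eqref{eq:weight}, the quantity \eqref{eq:groupoid} is therefore $O(Q^{-e/\kappa})$ as $Q\to\infty$. Hence $Q^c\,\#W_c(y^m)(\F_Q)=O(Q^{e-e/\kappa})$ for each $c$, and the Lang--Weil estimate gives the lemma.
\end{proof}

\subsection{Degeneration}

\begin{lemma}\label{lem:degeneration}
We have $D(f)\le D(y^m)$.
\end{lemma}
\begin{proof}
Work over $\overline\F_q$, and put $f_s(x,y)=f(sx,y)$, so that $f_0=y^m$. The matrix $\partial^2$ for $f_s$ depends polynomially on $(s,Y',Y)$. Hence
\[
\mathcal W=\{(s,Y',Y):(Y',Y)\in W_c(f_s)\}\subseteq\A^1\times\A^e
\]
is closed.

Grade $V_\lambda$ and $V_\mu$ by powers of $x$. For $s\ne0$, let $\gamma_s$ act by $s^i$ in degree $i$, so that $\gamma_sx\gamma_s^{-1}=sx$. An operator $Y$ commuting with $x$ preserves the $x$-adic filtration. So $Y_s:=\gamma_sY\gamma_s^{-1}$ commutes with $x$ and is polynomial in $s$. For $s\neq 0$, the pair $(sx,Y_s)$ is conjugate to $(x,Y)$, and $x\mapsto sx$ identifies $S/(f)$ with $S/(f_s)$. Hence $(Y',Y)\in W_c(f)$ implies $(Y'_s,Y_s)\in W_c(f_s)$.

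Let $Z$ be an irreducible component of $W_c(f)$. The closure of $\{(s,Y'_s,Y_s):s\ne0,\ (Y',Y)\in Z\}$ is irreducible of dimension $\dim Z+1$ and lies in $\mathcal W$. It meets the hyperplane $s=0$, because $Y'_s$ and $Y_s$ are polynomial in $s$. By Krull's principal ideal theorem, the intersection has dimension $\dim Z$. Thus $\dim W_c(f)\le\dim W_c(y^m)$.
\end{proof}

\subsection{From dimensions to point counts}
Let $\deg V$ denote the sum of the degrees of the geometric irreducible components of an affine algebraic set $V$. We use B\'ezout's inequality in the following form \cite[Proposition~2.3]{HS}: the intersection of $V$ with any finite number of hypersurfaces of degree at most $b$ has degree at most $b^{\dim V}\deg V$. Apply it first to $\A^n$, and then with the hypersurfaces $x_i^q=x_i$. If $V\subseteq\A^n$ is defined by equations of degree at most $b$, we find
\begin{equation}\label{eq:bezout}
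\#V(\Fq)\le b^n\,q^{\dim V}.
\end{equation}
The minors defining $W_c(f)$ have unbounded degree, and $\dim H$ can be much larger than $e$. We therefore realize $q^\chi$ by a linear system in $O(e)$ unknowns.

\begin{lemma}\label{lem:count}
We have $\sum_{W(f)(\Fq)}q^\chi\le36^e\,q^{D(f)}$.
\end{lemma}
\begin{proof}
The operator $\xi$ on $H=\Hom_{\Fq}(V_\lambda,V_\mu)$ does not depend on $(Y',Y)$, and $\dim\ker\xi=e'$. Fix a complement $C$ of $\xi H$ in $H$, and a linear map $\sigma:H\to H$ with $\xi\sigma\xi=\xi$.

At a point of $W(f)$, consider the map $\ker\partial^2\to H/C$, $(u,v)\mapsto v$. It is onto, because $\ker\partial^2$ contains $\partial^1(0,b)=(\psi b,\xi b)$ for all $b$. By Lemma~\ref{lem:chi}, its kernel has dimension $(\dim H+\chi)-(\dim H-e')=\chi+e'$. For $(u,v)$ in this kernel we have $\xi u=\psi v$, so $u_0:=u-\sigma\psi v$ lies in $\ker\xi$. It follows that the fibers of
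\[
\mathcal V:=\{(Y',Y,u_0,v)\in W(f)\times\ker\xi\times C:\ \partial^2(u_0+\sigma\psi v,\,v)=0\}
\]
over $W(f)$ are vector spaces of dimension $\chi+e'$. Thus $\dim\mathcal V=D(f)+e'$ and $\#\mathcal V(\Fq)=q^{e'}\sum q^\chi$.

The set $\mathcal V$ lies in an affine space of dimension $e+2e'\le2e$. Since $\varphi$ and $\psi$ have degree at most $m-1$ in $(y,y')$, it is defined by equations of degree at most $m+1\le6$. Now apply \eqref{eq:bezout}.
\end{proof}

\subsection{An effective bound}

\begin{theorem}\label{thm:convergence}
Let $R$ be planar with $m\le5$, and let $q\ge q_0$. Then $\Xi(R)<\infty$. Moreover, there is an absolute constant $C$ such that
\begin{equation}\label{eq:effective}
\abs{\Theta_{k,l}(z)-\Theta_R(z)}\le C\,q^{-\min(k,l)/(2\kappa)}\qquad\text{for }\abs z=1.
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{eq:xi-part} and Lemmas~\ref{lem:line}, \ref{lem:degeneration} and~\ref{lem:count},
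\[
\Xi_{\lambda\mu}\le(q/2)^{-e}\,36^e\,q^{e-e/\kappa}=72^e\,q^{-e/\kappa}\le2^{-e}\,q^{-e/(2\kappa)}.
\]
Since $e\ge\abs\lambda+\abs\mu$, we have $\sum_{\lambda,\mu}2^{-e}\le(\frac12;\frac12)_\infty^{-2}$. So $\Xi(R)<\infty$.

Put $h=\min(k,l)$. For modules of types $\lambda,\mu$, both $g(M)$ and $g(N^\vee)$ are at most $e$. By \eqref{eq:p-bounds},
\[
1-p_l(M)\,p_k(N^\vee)\le\min(1,2q^{e-h})\le2q^{(e-h)/(2\kappa)}.
\]
So on $\abs z=1$, the sums in \eqref{eq:expansion} and \eqref{eq:theta-series} differ by at most $2q^{-h/(2\kappa)}\sum_{\lambda,\mu}2^{-e}$. Finally, $\sum_i\rho_i\le m\le5$, so on this circle $E_l=O(1)$ and $E_\infty-E_l=O(q^{-l})$ with absolute constants.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complex}]
By finite determinacy, we may take $f$ to be a polynomial. Spread it out, together with an embedded resolution, over a finitely generated subring of $\C$. After localizing, all specializations to finite fields have the same $m$, $\delta$ and number of branches, and have all $\rho_i=1$.

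Let $k,l,k',l'\ge h$. A given coefficient of $\Theta_{k,l}-\Theta_{k',l'}$ comes from a $\Z[q^{\pm1}]$-linear combination of finitely many Quot schemes. Express their classes through smooth projective varieties, and choose a specialization to a finite field at which these expressions have good reduction. By the Weil conjectures, the point count of the combination over the degree $r$ extension $\F_Q$ is $\sum n_\alpha\alpha^r$ for distinct Weil numbers $\alpha$, and its weight polynomial is $\sum n_\alpha q^{\mathrm{wt}(\alpha)/2}$.

By \eqref{eq:effective} and Cauchy's estimate, this point count is $O(Q^{-h/(2\kappa)})$ as $r\to\infty$. Hence $\mathrm{wt}(\alpha)\le-h/\kappa$ whenever $n_\alpha\ne0$. The bound is the same for all coefficients. Since $\Theta_{0,0}=1$, the $\Theta_{k,l}$ lie in $\Z[z^{\pm1}][[q^{-1/2}]]$, and they converge there. The symmetry $\Theta_{k,l}(z)=\Theta_{l,k}(z^{-1})$ passes from point counts to weight polynomials in the same way, and \eqref{eq:shift} is formal. Taking limits gives the functional equations.
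\end{proof}

\section{Divergence: multiplicity at least six}\label{sec:divergence}

In this section $q$ is arbitrary and $R=\Fq[[x,y]]/(f)$ has $m\ge6$. We exhibit infinitely many disjoint families of pairs $(M,N)$, each contributing at least $1$ to $\Xi(R)$.

Fix $0\le i\le j$, with $i=0$ if $m=6$. Write $J_a(n)$ for the graded module $\Fq[x]/(x^a)$ with generator in degree $n$, where $\deg x=1$. Put
\[
M=J_5(2)^{i}\oplus J_4(2)^{j-i}\oplus J_2(3)^{j},\qquad N=J_4(1)^j\oplus J_2(2)^j.
\]
Their graded pieces have the following dimensions.
\[
\begin{array}{c|cccccc}
n&1&2&3&4&5&6\\ \hline
\dim M_n&0&j&2j&2j&j&i\\
\dim N_n&j&2j&2j&j&0&0
\end{array}
\]
Call an operator on $M$ or $N$ \textbf{admissible} if it commutes with $x$ and is a sum of homogeneous operators of positive degree. If $y$ acts by an admissible operator, then $(x,y)^5$ acts by zero, so we obtain an $R$-module.

\begin{lemma}\label{lem:many}
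The sum of $1/(\abs{\Aut_R M}\abs{\Aut_R N})$ over the pairs of isomorphism classes obtained in this way is at least $q^{-4j^2+ij-i^2}$.
\end{lemma}
\begin{proof}
The commutator with $x$ sends operators of degree $\ge1$ to operators of degree $\ge2$. Hence the admissible operators on $M$ form a space of dimension at least $\sum_n\dim M_n\dim M_{n+1}=8j^2+ij$. The Jordan type $\lambda$ of $x$ on $M$ has $\lambda'=(2j,2j,j,j,i)$, so $a_\lambda(q)\le q^{10j^2+i^2}$. By the orbit--stabilizer formula, the modules $M$ contribute at least $q^{-2j^2+ij-i^2}$. The same count with $i=0$ applies to $N$.
\end{proof}

\begin{lemma}\label{lem:large-chi}
For every choice of admissible operators, $\chi(M,N)\ge4j^2$.
\end{lemma}
\begin{proof}
Grade $H=\Hom_{\Fq}(M,N)$ by degree. From the table,
\[
\dim H_0=8j^2,\qquad\dim H_1=4j^2,\qquad\dim H_2=j^2,\qquad H_{\ge3}=0.
\]
Also $H=H_{\ge-5}$, and $H=H_{\ge-4}$ if $i=0$. Each of $x,y,x',y'$ maps $H_{\ge n}$ into $H_{\ge n+1}$, and $\varphi,\psi$ have order at least $m-1$. By our condition on $i$, both $\varphi H$ and $\psi H$ lie in $H_{\ge1}$.

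The relation $\xi\varphi+\eta\psi=0$ shows that every $(a,b)$ in the image of $\partial^2$ satisfies $\xi b=\eta a$. Therefore $\partial^2(H_{\ge0}\oplus H)$ lies in the kernel of
\[
H_{\ge1}\oplus H_{\ge1}\to H_2,\qquad(a,b)\mapsto\xi b-\eta a.
\]
This map is onto. Indeed, $H_2=\Hom(M_2,N_4)$, the map $x:N_3\to N_4$ is onto, and $\xi b=x\circ b$ for $b\in\Hom(M_2,N_3)$. So the kernel has dimension $9j^2$, and $\rk\partial^2\le\dim H_{<0}+9j^2$. Lemma~\ref{lem:chi} gives $\chi(M,N)\ge13j^2-9j^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:divergence}]
Take $z=1$ in \eqref{eq:expansion}. All terms are nonnegative, and $E_l(1)E_k(1)\ge E_\infty(1)^2$. In the family above, $g(M)$ and $g(N^\vee)$ are at most $2j$. If $2j\le h$, then by \eqref{eq:p-bounds} and Lemmas~\ref{lem:many} and~\ref{lem:large-chi}, the family contributes at least
\[
E_\infty(1)^2\,(q^{-1};q^{-1})_\infty^2\;q^{ij-i^2}
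\]
to $\Theta_{k,l}(1)$. For $m\ge6$, take $i=0$ and sum over $0\le j\le h/2$. These families are disjoint, since $\dim N=6j$. For $m\ge7$, take $i=\lfloor h/4\rfloor$ and $j=2i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:criterion}, conditions (b) and (c) are equivalent and force $R$ to be planar. Theorem~\ref{thm:divergence} then forces $m\le5$. Conversely, for $q\ge q_0$, condition (a) implies (b) by Theorem~\ref{thm:convergence} and Proposition~\ref{prop:criterion}.
\end{proof}

\section{Explicit formulas for the \texorpdfstring{$y^2=x^n$}{y2=xn} singularity}\label{sec:typeA}

We finish with the proof of Theorem~\ref{thm:typeA}. All Pochhammer symbols in this section have base $w=q^{-1}$. Put
\[
G(t;b):=\sum_{n_1\ge\dots\ge n_\delta\ge0}\frac{w^{\sum n_i^2}\,t^{2\sum n_i}}{(w)_{n_1-n_2}\cdots(w)_{n_{\delta-1}-n_\delta}\,(w,bw)_{n_\delta}}.
\]
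By \cite[Theorem~1.6]{HJ} and \cite{Che}, we have $\Nhat(t)=G(t;0)$ for $y^2=x^{2\delta+1}$, and $\Nhat(t)=(tw)_\infty G(t;t)$ for $y(y-x^\delta)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:typeA}]
A limiting case of the terminating ${}_6\phi_5$ sum \cite[(II.21)]{GR} says that
\[
\alpha_r=\frac{(1-t^2w^{2r})\,(t^2,t^2/b)_r}{(1-t^2)\,(w,bw)_r}\,b^rw^{r^2},\qquad\beta_n=\frac1{(w,bw)_n}
\]
is a Bailey pair relative to $t^2$. The Bailey chain \cite{And} then gives $G(t;b)=(t^2w)_\infty^{-1}\sum_rt^{2\delta r}w^{\delta r^2}\alpha_r$. Taking $b\to0$ and $b=t$, we find that $\Nhat(t)$ equals, respectively,
\[
\sum_{r\ge0}\frac{(-1)^r(1-t^2w^{2r})\,t^{(2\delta+2)r}w^{(\delta+1)r^2+\binom r2}}{(w)_r\,(t^2w^r)_\infty},\qquad
(t)_\infty\sum_{r\ge0}\frac{(1+tw^r)\,t^{(2\delta+1)r}w^{(\delta+1)r^2}}{(w)_r\,(t^2w^r)_\infty}.
\]
Substitute $t=w^{-k}z$ and $r=k+s$, and use the identity $(aw^{-n})_\infty=(-a)^nw^{-n(n+1)/2}(w/a)_n(a)_\infty$, valid for $n\in\Z$. Then $q^{-\delta k^2}z^{-2\delta k}\Nhat(q^kz)$ becomes
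\[
\sum_{s\ge-k}\frac{w^{(\delta+2)s^2-s}z^{(2\delta+4)s}(1-z^2w^{2s})}{(w)_{k+s}\,(z^2)_\infty\,(w/z^2)_{k-s}}
\]
in the first case, and
\[
(z)_\infty(w/z)_k\sum_{s\ge-k}\frac{(-1)^sw^{((2\delta+3)s^2-s)/2}z^{(2\delta+3)s}(1+zw^{s})}{(w)_{k+s}\,(z^2)_\infty\,(w/z^2)_{k-s}}
\]
in the second.

On a circle with $\abs z^2\notin w^\Z$, we have $\abs{(w/z^2)_{k-s}}^{-1}\le C^{1+\abs s}w^{-s^2/2}$, with $C$ independent of $k$ and $s$. By dominated convergence, the two expressions tend to \eqref{eq:sl2} and \eqref{eq:osp} uniformly on such circles as $k\to\infty$. By the maximum principle, $q^{-\delta k^2}\Nhat(q^k)$ is bounded. Together with Proposition~\ref{prop:entire}, this is condition (c). So (b) holds, and \eqref{eq:coh-limit} identifies $\Theta_R$.
\end{proof}

\end{document}
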